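\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\def\eps{\varepsilon}
\def\vol{\mathrm{vol}}
\def\Scal{\mathrm{Scal}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\EE{\mathcal{E}}
\def\negl{\mathrm{negl}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Brownian Motion Pinned to a Random Sample of a Manifold:\\
Surface Measure, Anderson Hamiltonian and Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a closed submanifold of dimension $l$ of a manifold $M$. Draw $n$
independent uniform points from $L$, and condition Brownian motion on $M$ to be
at one of them at every multiple of a small time $t$. We determine how large the
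sample must be for the result to approximate the surface measure on the path
space of $L$, curvature terms included. If $l\le3$ the threshold is
$n\asymp t^{-2}$. Above it the surface measure is recovered. At the threshold the
limit is the polymer measure of a renormalized Schr\"odinger operator whose
potential is curvature plus white noise. Below it the ground state lives on a
vanishing fraction of the sample. If $l\ge4$ the surface measure is recovered
with $t^{-l/2-\delta}$ points for every $\delta>0$, and the ground state
localizes for $\delta=0$. The limits hold in the norm resolvent sense, so they
also describe the upper spectral edge of Gaussian kernel matrices on an arbitrary
closed manifold.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

This paper continues the study of conditioned Brownian motion by Smolyanov,
v.~Weizs\"acker and Wittich \cite{SWW}. Let $L$ be a closed connected Riemannian
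manifold of dimension $l$, isometrically embedded in a closed manifold or
Euclidean space $M$. We scale the metric so that $\vol(L)=1$. Let $p^M_t$ be the
transition density of Brownian motion on $M$ and put
\begin{equation}\label{q}
q_t(x,y)=(2\pi t)^{(\dim M-l)/2}\,p^M_t(x,y),\qquad x,y\in L .
\end{equation}
It is shown in \cite{SWW} that, uniformly in $x$,
\begin{equation}\label{mass}
\int_L q_t(x,y)\,dy=1+tD(x)+o(t),
\end{equation}
where
$D=\frac18|\tau_L|^2-\frac14\Scal_L+\frac1{12}(\overline R_{M/L}+\overline{\mathrm{Ric}}_{M/L}+\Scal_M)$.
Here $\tau_L$ is the tension field of the embedding, and the bars denote traces
over $TL$.\footnote{This is the sign in the short time expansion of
\cite[Section 5.5]{SWW}. The density in Theorem 1 of the preprint version of
\cite{SWW} is printed with the opposite sign.}
If the kernel is normalized at every step, the resulting chain converges to
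Brownian motion on $L$. True conditioning corresponds to a single, global
normalization. It leads to the \emph{surface measure}, whose density with respect
to Wiener measure on $L$ is proportional to $\exp\int_0^1D(\omega(s))\,ds$. The
path integral of Andersson and Driver \cite{AD} is of the same kind.

These approximations are discrete in time only. We ask what remains of them when
space is discrete too, and $L$ is known only through independent uniform points
$X_1,\dots,X_n$. Let $1/t$ be an integer. Start Brownian motion on $M$ at a
uniformly chosen sample point and condition it, by means of shrinking balls, to
be in the sample at the times $t,2t,\dots,1$. Its positions at these times have
the law
\begin{equation}\label{Qn}
\Q_n(Y_0=X_{i_0},\dots,Y_{1/t}=X_{i_{1/t}})
=\mathrm{const}\cdot\prod_{j=1}^{1/t}q_t(X_{i_{j-1}},X_{i_j}).
\end{equation}
Geodesic interpolation makes $\Q_n$ a random probability measure on $C_L[0,1]$.
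Its transfer operator is the kernel matrix
\[
Q_n=\big(\tfrac1n\,q_t(X_i,X_j)\big)_{i,j\le n}.
\]

For the stepwise normalization the question belongs to the theory of graph
Laplacians, which is well developed \cite{HAL,GGHS}. The global normalization is
much more sensitive. The row sums of $Q_n$ fluctuate by $(nt^{l/2})^{-1/2}$,
whereas the curvature enters (\ref{mass}) at order $t$. Thus the fluctuations can
simply be neglected only if $n\gg t^{-l/2-2}$. For smaller samples they act as a
random potential which is far larger than $D$. It has to be averaged, and its mean
effect may diverge. For $D$ to survive, this mean effect must be the same at all
points of the curved manifold, up to $o(1)$.

To state the result, let $\xi$ be white noise on $L$ with its spatial mean
removed. Let $\Delta\le0$ be the Laplace--Beltrami operator and
$\xi_\eps=e^{\eps^2\Delta/2}\xi$. For $l\le3$ the \emph{Anderson Hamiltonian} is
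\[
H_\kappa=\lim_{\eps\to0}\big(\tfrac12\Delta+\kappa\xi_\eps-c_\eps\big),
\]
with suitable real numbers $c_\eps$. It is defined up to an additive constant, and
its existence will come out of our proof (Theorem \ref{T2}). For a self-adjoint
operator $H$ on $L^2(L)$ we denote by $\Q^H$ the measure on $C_L[0,1]$, if there
is one, with
\[
\int\prod_{i=0}^rf_i(\omega(s_i))\,\Q^H(d\omega)
=\frac{\langle f_0,e^{s_1H}f_1e^{(s_2-s_1)H}\cdots f_r\rangle}{\langle1,e^H1\rangle},
\qquad 0=s_0<\dots<s_r=1 .
\]
For $H=\frac12\Delta+D$ this is the surface measure with free starting point. We
view $Q_n$ as an operator on $L^2(L)$ by dividing $L$ into $n$ small cells of equal
volume, one for each sample point (Section \ref{s3}). Convergence of operators
means norm resolvent convergence together with convergence of the top of the
spectrum.

\begin{Theorem}\label{T1}
Let $n\to\infty$ and $t=t_n\to0$.
\begin{itemize}
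\item[(i)] Suppose that $l\le3$ and $nt^2\to\infty$, or that $l\ge4$ and
$n\ge t^{-l/2-\delta}$ for some $\delta>0$. Then there are numbers $b_n\to1$ such
that, in probability,
\[
\frac{Q_n-b_n}{t}\longrightarrow\tfrac12\Delta+D,\qquad
\Q_n\longrightarrow\Q^{\frac12\Delta+D}\quad\text{weakly}.
\]
\item[(ii)] Suppose that $l\le3$ and $nt^2\to\kappa^{-2}\in(0,\infty)$. Then there
are numbers $b_n\to1$ and a coupling of the samples with $\xi$ such that, in
probability,
\[
\frac{Q_n-b_n}{t}\longrightarrow H_\kappa+D,\qquad
\Q_n\longrightarrow\Q^{H_\kappa+D}\quad\text{weakly}.
\]
\item[(iii)] Suppose that $\inf_n nt^{l/2}>0$, and that either $l\le3$ and
$nt^2\to0$, or $l\ge4$ and $nt^{l/2}=o(\log n)$. Let $\psi$ be the positive
eigenvector of $Q_n$ with $\frac1n\sum\psi_i^2=1$. Then for every $A<\infty$
\[
\frac1n\sum_{i:\ \psi_i\le A}\psi_i^2\longrightarrow0\quad\text{in probability}.
\]
\end{itemize}
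\end{Theorem}

\noindent{\bf Remarks.} 1. In (i) and (ii) each fixed eigenvalue of
$(Q_n-b_n)/t$, counted from the top, converges. The top eigenvectors are then
tight in $L^2(L)$, which excludes the behaviour in (iii). The weights
$\psi_i^2/n$ form the stationary law of the motion conditioned for all time, known
as the maximal entropy random walk \cite{BDLW}. By (iii) this law is carried by
$o(n)$ points. So the critical sample size is $t^{-\max(2,\,l/2)}$: exactly for
$l\le3$, and up to a subpolynomial factor for $l\ge4$.

2. Adding a smooth function $f$ of mean zero to $\xi$ adds $\kappa f$ to
$H_\kappa$. By the Cameron--Martin theorem, the limit operator in (ii) is
therefore not that of (i), even up to a random constant.

3. The theorem also holds for the pseudo-Gaussian kernels of \cite{SWW}; see the
General Assumption in Section \ref{s3}. Brownian bridges in $M$ may replace the
geodesics, by the argument of \cite[Section 3.2]{SWW}.

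\medskip
Kernel matrices with fixed $t$ were studied by Koltchinskii and Gin\'e \cite{KG}.
The closest result to Theorem \ref{T1} that we know is due to Chakraborty and Luh
\cite{CL}. They find a transition at the upper spectral edge of one-dimensional
band random graphs, with a white noise Schr\"odinger operator on the circle at
criticality, and they describe the localized phase in much more detail than we do.
In dimension one the limit operator needs no renormalization, and there is no
intrinsic curvature. Lattice models with independent potentials are treated in
\cite{BFK,CGP}, and numerical results for random geometric graphs are in \cite{SD}.
The Anderson Hamiltonian was constructed on flat tori and boxes in
\cite{AC,GUZ,La} and on surfaces in \cite{BDM}. We do not use these constructions.

Our proof works with the logarithm of an approximate ground state, in the spirit of
the exponential transform of Hairer and Labb\'e \cite{HL}. We bound its fluctuations
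by its sensitivity to the noise and treat its mean separately. This principle is
familiar from stochastic homogenization \cite{GO} and from the spectral gap approach
to regularity structures \cite{LOTT}. The main new step is an induction over scales
which compares the mean at each point of $L$ with the mean on a flat torus. It needs
no diagrammatic expansion and is the same in all dimensions.

Section \ref{s2} contains two lemmas on operators, and Section \ref{s3} reduces (i)
and (ii) to a statement about the heat kernel of $L$. Section \ref{s4} gives
deterministic estimates for Markov chains. The induction is carried out in Section
\ref{s5}, and Theorem \ref{T1} is proved in Section \ref{s6}.

\section{Convergence of Transfer Operators}\label{s2}

Throughout, $c$ and $C$ are positive constants which do not depend on $n$ or $t$,
and $t$ is small.

\begin{Definition}
For a self-adjoint operator $H$ on $L^2(L)$ which is bounded above, let
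$\lambda(H)$ be the top of its spectrum and $R_z(H)=z(z+\lambda(H)-H)^{-1}$. For
$1\le Z\le\infty$ put
\[
\dist_Z(H,H')=|\lambda(H)-\lambda(H')|+\sup_{1\le z\le Z}\|R_z(H)-R_z(H')\| .
\]
\end{Definition}

The convergence in Theorem \ref{T1} is convergence for $\dist_1$. These distances do
not change if the same constant is added to both operators, and
$\dist_\infty(H,H+B)\le3\|B\|$ for bounded self-adjoint $B$.

Let $K$ be a bounded symmetric nonnegative kernel. Suppose that
$K\phi=(b+tU)\phi$, where $b$ is a number and $U$, $\phi$ are functions with
$c\le\phi\le C$. Put
\[
a(y,z)=\phi(y)K(y,z)\phi(z),\qquad
\EE(v)=\tfrac12\iint a(y,z)(v(y)-v(z))^2\,dy\,dz .
\]
Expanding the square gives, for $H=(K-b)/t$, the ground state representation
\begin{equation}\label{gs}
\langle\phi v,H\phi v\rangle=\int U\phi^2v^2-\frac1t\,\EE(v).
\end{equation}

\begin{Lemma}\label{forms}
Let $K',\phi',b',U'$ be a second such set of data, let $A\ge1$, and let $\eta$ be
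small. If
\[
|U|\le A,\quad|U-U'|\le\eta,\quad|\phi'/\phi-1|\le\eta/A,\quad
|a-a'|\le(\eta/A)\,a+t\eta,
\]
then $\dist_\infty(H,H')\le C\eta$.
\end{Lemma}

\begin{proof}
By (\ref{gs}), $\lambda=\lambda(H)$ lies between $\inf U$ and $\sup U$. Put
$B=1+\lambda-H\ge1$, $B'=1+\lambda-H'$ and $\chi=\phi'/\phi$. Then
$\EE(v)/t\le3A\langle\phi v,B\phi v\rangle$. So the assumptions and (\ref{gs}) give
$(1-C\eta)B\le\chi B'\chi\le(1+C\eta)B$. Hence $\lambda(H')=\lambda+O(\eta)$. It
follows that the same two-sided bound holds between $\chi(z+\lambda(H')-H')\chi$ and
$z+\lambda-H$ for all $z\ge1$. Now take inverses.
\end{proof}

\begin{Lemma}\label{trotter}
Let $W$ be a bounded function, $B=1+\|W\|_\infty$ and $m=1+tW$, and let $tB^2$ be
small. Then $H'=(\sqrt m\,e^{t\Delta/2}\sqrt m-1)/t$ and $H=\frac12\Delta+W$ satisfy
$\dist_Z(H,H')\le CtB^2Z$.
\end{Lemma}

\begin{proof}
With $A_t=(1-e^{t\Delta/2})/t$ we have $H'=W-\sqrt m\,A_t\sqrt m$. Thus
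$|\lambda(H)|,|\lambda(H')|\le B$. Let $z_0=3B$. Then $(z_0-H')^{-1}$ is within $Ct$
of $(z_0-W+A_t)^{-1}$. By the spectral theorem
$\|(z_0+A_t)^{-1}-(z_0-\frac12\Delta)^{-1}\|\le t$, and a Neumann series in $W$ gives
$\|(z_0-H')^{-1}-(z_0-H)^{-1}\|\le Ct$. In particular
$|\lambda(H)-\lambda(H')|\le CtB^2$. For $z_1\ge1+\max(\lambda(H),\lambda(H'))$ we
have
\[
\frac1{z_1-H}-\frac1{z_1-H'}
=\frac{z_0-H}{z_1-H}\Big(\frac1{z_0-H}-\frac1{z_0-H'}\Big)\frac{z_0-H'}{z_1-H'},
\]
and the outer factors have norm at most $CB$. The claim follows.
\end{proof}

\section{The Pinning Construction on a Sample}\label{s3}

\subsection{Kernels and Transport Maps}

Let $d$ be the distance on $L$ and $k_\tau$ the kernel of $e^{\tau\Delta/2}$. For
$0<\tau\le1$ we have the standard estimates \cite{LY,Hsu}
\begin{gather}
c\,\tau^{-l/2}e^{-Cd^2/\tau}\le k_\tau,\qquad
k_\tau+\sqrt\tau\,|\nabla k_\tau|\le C\tau^{-l/2}e^{-cd^2/\tau},\label{H1}\\
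k_\tau=(2\pi\tau)^{-l/2}e^{-d^2/2\tau}\big(1+O(\tau+d^2)\big)\quad\text{if }d\le c.
\label{H2}
\end{gather}
For integers $1\le j\le1/t$ put
\[
\gamma_j(x,y)=(jt)^{-l/2}\big(1+d(x,y)/\sqrt{jt}\,\big)^{-l-5}.
\]
These kernels have bounded integrals, and
$\int\gamma_i(x,y)\gamma_j(y,z)\,dy\le C\gamma_{i+j}(x,z)$.

\medskip\noindent{\bf General Assumption.} The kernels $q_t$ are symmetric and
positive, $|q_t-k_t|\le Ct\gamma_1$, and (\ref{mass}) holds with a continuous
function $D$.

\medskip\noindent{\bf Examples.} The assumption holds for (\ref{q}), and for
$(2\pi t)^{-l/2}e^{-d^2/2t}$ and $(2\pi t)^{-l/2}e^{-d_M^2/2t}$. The bound follows
from (\ref{H1}) and (\ref{H2}) on $L$ and on $M$, and from $d^2-d_M^2=O(d^4)$. The
last fact and the three functions $D$ are in \cite[Section 5]{SWW}.

\medskip
Fix a measurable map $T:L\to\{X_1,\dots,X_n\}$ with $\vol(T^{-1}X_i)=1/n$ for all
$i$, for which $\sup_yd(y,Ty)$ is minimal up to a factor $2$. We quote
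\cite[Theorem 2]{GGHS}; for $l=1$ the statement follows from the
Dvoretzky--Kiefer--Wolfowitz inequality.

\begin{Proposition}\label{transport}
For every $N$ there is $C_N$ such that, with probability at least $1-C_Nn^{-N}$,
\[
\sup_yd(y,Ty)\le C_N\,n^{-1/\max(l,2)}\log n .
\]
\end{Proposition}

We identify $Q_n$ with the integral operator with kernel $q_t(Ty,Tz)$, which has the
same nonzero spectrum. Likewise $K_n$ is the operator with kernel $k_t(Ty,Tz)$.

\subsection{From Operators to Path Measures}

We shall use twice the decomposition of Lyons and Zheng \cite{LZ}. If $(Y_i)$ is a
stationary reversible chain with transition operator $P$, then
\begin{equation}\label{LZ}
(f+Pf)(Y_j)-(f+Pf)(Y_0)
=\sum_{i=1}^j\big(f(Y_i)-Pf(Y_{i-1})\big)-\sum_{i=1}^j\big(f(Y_{i-1})-Pf(Y_i)\big).
\end{equation}
The first sum is a martingale, and the second is a martingale in reversed time.

\begin{Proposition}\label{reduction}
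Suppose that $nt^{l/2}\to\infty$ and that, in probability,
$\sup_yd(y,Ty)=o(\sqrt t)$ and $(K_n-b_n)/t\to H$, where $H$ has compact resolvent.
Then $b_n\to1$ and, in probability, $(Q_n-b_n)/t\to H+D$ and $\Q_n\to\Q^{H+D}$.
\end{Proposition}

\begin{proof}
1. By (\ref{H1}), $K_n1\to1$ uniformly. Hence $\lambda(K_n)\to1$ and $b_n\to1$. The
kernel of $B_n=(Q_n-K_n)/t$ is bounded by $C\gamma_1$. Given $X_i$, the value of
$B_n1$ on the $i$-th cell has mean $D(X_i)+o(1)$ and variance $O(1/(nt^{l/2}))$. So
$B_n1\to D$ in $L^2$ in probability. Passing to subsequences, we may assume that all
these convergences hold almost surely, and we fix a realization.

For Lipschitz $f$ we have $\|B_nf-fB_n1\|_2=O(\sqrt t)$. Thus the uniformly bounded
operators $B_n$ converge strongly to $D$. For large $z$ the operators
$G_n=(z-(K_n-b_n)/t)^{-1/2}$ converge in norm to a compact operator. Therefore
$G_nB_nG_n$ and $G_n(1-G_nB_nG_n)^{-1}G_n$ converge in norm. This gives
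$(Q_n-b_n)/t\to H+D$.

2. Since $K_n$ is positive semidefinite, $Q_n\ge-Ct$. By the spectral theorem
$(Q_n/b_n)^j\to e^{s(H+D)}$ in norm whenever $jt\to s>0$. This identifies the limits
of the finite dimensional marginals. It also shows that
$\langle1,Q_n^{1/t}1\rangle\ge c\lambda^{1/t}$, where $\lambda=\lambda(Q_n)$ and $c$
depends on the realization.

3. It remains to prove tightness. The function $\phi=R_z(Q_n/t)1$ is positive and
constant on cells, with $\|\phi\|_2\le1$ and $Q_n\phi\le(\lambda+tz)\phi$. Moreover
$\limsup_n\|\phi-1\|_2\to0$ as $z\to\infty$. Inserting the weight
$\phi(Y_0)\phi(Y_{1/t})$ in (\ref{Qn}) changes $\Q_n$ by at most $C\|\phi-1\|_2$ in
total variation. So it suffices to treat the weighted measures for fixed $z$.

They are bounded by $C_z$ times the stationary path measure of the reversible chain
with conductances $\phi(y)q_t(Ty,Tz)\phi(z)$. This measure has mass at most
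$\lambda$. By the Schur test, the integral of $d(Y_0,Y_1)^4$ with respect to it is at
most $Ct^2$. Apply (\ref{LZ}) and Burkholder's inequality to the coordinates of an
embedding of $L$ in Euclidean space. This bounds the integral of $d(Y_0,Y_j)^4$ by
$C(jt)^2$, and Kolmogorov's criterion applies.
\end{proof}

\section{Weighted Gaussian Chains}\label{s4}

Put $\Theta=\log(1/t)$. A quantity is \emph{negligible}, written $\negl$, if it is
$O(t^N)$ for every $N$. An example is $e^{-c\Theta^2}$. In this section nothing is
random, and $T$ denotes an arbitrary measurable map of $L$ into itself.

\begin{Definition}
A measure $\sigma$ on $L$ is \emph{admissible} if $\sigma=T_*(m\,\vol)$ with
$d(y,Ty)\le\sqrt t$ and $\frac12\le m\le2$. A pair $(\sigma,h)$ is admissible if in
addition $\osc h=\sup h-\inf h\le1$.
\end{Definition}

Write $K_\sigma f(x)=\int k_t(x,y)f(y)\,\sigma(dy)$. The \emph{chain} of $(\sigma,h)$
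is the Markov kernel
\[
P(x,dz)=p_1(x,z)\,\sigma(dz),\qquad
p_1(x,z)=\frac{k_t(x,z)e^{h(z)}}{K_\sigma e^h(x)} .
\]
Its densities $p_j(\cdot,z)=P^{j-1}p_1(\cdot,z)$ are defined on all of $L\times L$.
They do not change if a constant is added to $h$, so we may take $|h|\le1$. The
\emph{lifted chain} has the conductances
\begin{equation}\label{cond}
a(y,z)=m(y)e^{h(Ty)}\,k_t(Ty,Tz)\,e^{h(Tz)}m(z).
\end{equation}
It is reversible with respect to $\pi(y)=\int a(y,z)\,dz$, and $c\le\pi\le C$ for
admissible pairs. Its spectrum lies in $[0,1]$ because $k_t$ is positive definite. Its
densities with respect to $\vol$ are $\hat p_j(y,z)=p_j(Ty,Tz)m(z)$. We can always
redefine $T$ at two given points so that it fixes them. Hence pointwise estimates for
$\hat p_j$ carry over to $p_j$.

\begin{Lemma}\label{kernel}
For an admissible pair and $j\le1/t$ we have $\hat p_j\le C(jt)^{-l/2}$. Moreover, for
each fixed $c>0$, $\hat p_j(x,z)$ is negligible if $d(x,z)\ge c\,\Theta\sqrt{jt}$. In
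particular $p_j\le\Theta^C\gamma_j$.
\end{Lemma}

\begin{proof}
The first part is Nash's argument \cite{Na}. By (\ref{H1}), $a\ge c\,k_{c't}$ for some
$c'\in(0,1)$. So for $t\le\tau\le1$ the Dirichlet form $\EE$ of $a$ satisfies
\[
\|f\|_2^2\le\langle f,(1-e^{\tau\Delta/2})f\rangle+C\tau^{-l/2}\|f\|_1^2
\le C\frac\tau t\,\EE(f)+C\tau^{-l/2}\|f\|_1^2 .
\]
Let $f_j=\hat p_j(\cdot,z)$ and $u_j=\int f_j^2\pi$. Then $\|f_j\|_1\le C$, the
sequence $u_j$ decreases, $u_1\le Ct^{-l/2}$, and $\EE(f_{2j})\le u_j/j$ by the
spectral theorem. With $\tau=\theta jt$ we get
$u_{2j}\le C\theta u_j+C(\theta jt)^{-l/2}$ for $j\ge1/\theta$. Choose
$C\theta=2^{-l}$. Induction gives $u_j\le C(jt)^{-l/2}$, and the Cauchy--Schwarz
inequality gives the bound on $\hat p_j$.

For the second part apply (\ref{LZ}) to $f=d(x,\cdot)$. The martingale increments are
conditionally sub-Gaussian with variance parameter $Ct$, and $|Pf-f|\le C\sqrt t$. So
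for the stationary chain, $|f(Y_i)-f(Y_0)|\ge\frac c3\Theta\sqrt{jt}$ has negligible
probability when $i\le j$. It remains to add a first and a last step. Their densities
are at most $Ct^{-l/2}$, and are negligible beyond the distance $\frac c3\Theta\sqrt t$.
\end{proof}

The next lemma says that the densities depend on the conductances in a Lipschitz way,
up to logarithms. No smoothness is required.

\begin{Lemma}\label{stab}
Let $a,a'$ be nonnegative, symmetric, positive semidefinite kernels, bounded by
$t^{-C}$, with row integrals $\pi,\pi'\in[c,C]$. Let $x\in L$, $J\le1/t$ and
$\eta\ge t$, and let $B$ be the ball of radius $\Theta^2\sqrt{Jt}$ about $x$. Suppose
that the densities $\hat p_j,\hat p_j'$ of both chains satisfy the estimates of Lemma
\ref{kernel} for $j\le J$ and starting points in $B$. If $\eta\le\frac12$, suppose also
that
\[
|a-a'|\le\eta\,a+\negl\quad\text{on }B\times L .
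\]
Then $|\hat p_j(x,z)-\hat p'_j(x,z)|\le\Theta^C\eta\,\gamma_j(x,z)$ for all $z$ and all
$j\le J$.
\end{Lemma}

\begin{proof}
We may assume $\eta\le\frac12$. Let $P,P'$ be the transition operators and $\EE,\EE'$
the Dirichlet forms. We omit negligible errors.

1. Let $f,g$ be bounded by $t^{-C}$ and supported within $3\Theta\sqrt{Jt}$ of $x$, and
let $r\le J$. Put $g_i=P^ig$ and $f_i=P'^{\,r-1-i}f$. Telescoping gives
\[
\langle g,(P'^r-P^r)f\rangle_\pi
=\sum_{i<r}\Big((\EE-\EE')(g_i,f_i)+\int(\pi-\pi')\,g_i\,(P'-1)f_i\Big).
\]
All $f_i$ and $g_i$ are negligible outside $B$. So the first term in the sum is at most
$C\eta\,\EE(g_i)^{1/2}\EE'(f_i)^{1/2}$ in absolute value. By the spectral theorem
$\sum_i\EE(g_i)\le C\|g\|_2^2$, $\sum_i\EE'(f_i)\le C\|f\|_2^2$ and
$\|(P'-1)f_i\|_2\le C\|f\|_2/(r-i)$. Hence
\begin{equation}\label{L2}
|\langle g,(P'^r-P^r)f\rangle_\pi|\le C\Theta\,\eta\,\|g\|_2\|f\|_2 .
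\end{equation}

2. For $d(x,y)\le\Theta\sqrt{Jt}$ let $e_j(y)=\int|\hat p_j-\hat p_j'|(y,z)\,dz$. Clearly
$e_1(y)\le C\eta$. For $j\ge2$ write $j=i+r$ with $i=\lceil j/2\rceil$, so that
\begin{equation}\label{split}
P^j-P'^j=(P^i-P'^i)P'^r+P^i(P^r-P'^r).
\end{equation}
Apply this to a function $f$ with $|f|\le1$ and evaluate at $y$. The first term is at
most $e_i(y)$. In the second we may restrict both $f$ and $g=\hat p_i(y,\cdot)/\pi$ to the
ball of radius $2\Theta\sqrt{jt}$ about $y$. Then $\|g\|_2\le C(jt)^{-l/4}$ and
$\|f\|_2\le\Theta^C(jt)^{l/4}$. By (\ref{L2}), $e_j(y)\le e_i(y)+\Theta^C\eta$. After at
most $C\Theta$ halvings we obtain $e_j(y)\le\Theta^C\eta$.

3. The claim is clear if $j=1$ or $d(x,z)\ge\Theta\sqrt{jt}$. Otherwise take the kernel
of (\ref{split}) at $(x,z)$. By reversibility,
$\int|\hat p_r-\hat p_r'|(y,z)\,dy\le C(e_r(z)+\eta)$. So this kernel is bounded by
$C(jt)^{-l/2}(e_i(x)+e_r(z)+\eta)$.
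\end{proof}

\section{Discounted Ground States}\label{s5}

\subsection{Introduction}

Put $\kappa_n=1/(t\sqrt n)$. In this section $n\le t^{-4l}$, and we are in one of the
following two cases, where $\kappa_*\ge1$ and $\delta\in(0,1]$ are fixed. The table
defines a smallest discount rate $\alpha_*$, a fluctuation size $s(\alpha)$ and a
transport error $\zeta$.
\[
\begin{array}{l|ccc}
&\alpha_*&s(\alpha)&\zeta\\ \hline
l\le3,\ \ \kappa_n\le\kappa_*&t^{-1/500}&\alpha^{-1/4}&t^{1/6}\\
l\ge4,\ \ n\ge t^{-l/2-\delta}&t^{-\delta/4}&t^{\delta/2}&t^{\delta/l}
\end{array}
\]
An event is \emph{overwhelming} if its complement has negligible probability. We write
$A\prec B$ if, for every $\theta>0$, the event $A\le t^{-\theta}B$ is overwhelming. For
functions on $L$ the inequality is to hold at all points simultaneously. All such
statements are uniform in the parameters. By Proposition \ref{transport},
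$d(y,Ty)\prec\zeta\sqrt t$. With (\ref{H1}) and (\ref{H2}) this gives
\begin{equation}\label{lift}
|k_t(Ty,Tz)-k_t(y,z)|\prec\zeta\,k_t(y,z)+\negl .
\end{equation}

We treat the sample and a smoothed version of it together. Let $\eps=0$ or, if $l\le3$,
let $t^{1/50}\le\eps\le t^{1/100}$. Put
\[
\sigma=\frac1n\sum_{i=1}^n\nu_{X_i},\qquad
\nu_z=\delta_z\ \text{ if }\eps=0,\qquad
\nu_z=k_{\eps^2}(z,\cdot)\,\vol\ \text{ if }\eps>0,
\]
and $\alpha_0=1/(t+\eps^2)$. Bernstein's inequality and a union bound over a net give
\begin{equation}\label{deg}
|K_\sigma1-1|=\Big|\frac1n\sum_ik_{1/\alpha_0}(\cdot,X_i)-1\Big|
\prec n^{-1/2}\alpha_0^{l/4}\le Ct\alpha_0\,s(\alpha_0).
\end{equation}
For $\eps>0$ the density of $\sigma$ is $m=1+tW$, where
\begin{equation}\label{W}
W=\kappa_n\,e^{\eps^2\Delta/2}\xi_n,\qquad
\xi_n=n^{-1/2}\sum_i(\delta_{X_i}-\vol),\qquad|W|\prec\eps^{-3/2}.
\end{equation}
So $\sigma$ is admissible on an overwhelming event. We use the transport map and $m=1$
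if $\eps=0$, and the identity map if $\eps>0$.

\begin{Definition}
For $0<\alpha\le\alpha_0$, the \emph{discounted ground state} $h_\alpha$ is the bounded
solution of
\begin{equation}\label{h}
(1+t\alpha)h_\alpha=\log K_\sigma e^{h_\alpha}.
\end{equation}
Its \emph{potential} is $V_\alpha=\alpha h_\alpha$. We also put $h_\infty=0$ and
$V_\infty=t^{-1}\log K_\sigma1$.
\end{Definition}

The solution exists and is unique by the contraction principle. For all these indices,
$K_\sigma e^{h_\beta}=e^{tV_\beta}e^{h_\beta}$. Let $\alpha\le\beta\le\infty$, and let $P$
be the chain of $(\sigma,h_\beta)$. Then $u=h_\alpha-h_\beta$ solves
\begin{equation}\label{step}
(1+t\alpha)u-\log Pe^u=t\alpha f,\qquad f=(1/\alpha-1/\beta)V_\beta .
\end{equation}
This implies $\inf f\le u\le\sup f$, and therefore
\begin{equation}\label{max}
\inf V_\beta\le V_\alpha\le\sup V_\beta .
\end{equation}
In particular $|V_\alpha|\le Ct^{-2}$ for every sample, by (\ref{H1}). So bounds of the
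form $\prec$ pass to expectations. If $(\sigma,h_\alpha)$ is admissible, then (\ref{H1})
and (\ref{h}) also give
\begin{equation}\label{lip}
|\nabla h_\alpha|\le C/\sqrt t .
\end{equation}
This allows us to pass from single points to all of $L$ by a union bound over a net.

\subsection{The Flat Model}

Fix $x_0\in L$. In normal coordinates $y$ at $x_0$ the metric tensor is
$g_{ij}=\delta_{ij}+O(|y|^2)$. Replace $y_1$ by $\int_0^{y_1}\sqrt{\det g}\,dy_1$. The new
chart preserves volume, and the metric tensor keeps the form just stated. Extend the
restriction of this chart to a small fixed ball to a measure preserving Borel isomorphism
of $L$ onto the flat torus $\mathbb R^l/\mathbb Z^l$.

The image of the sample is a uniform sample of the torus. We perform all the above
constructions there, pull them back to $L$, and mark them with an upper index $0$. By
translation invariance,
\[
\bar h_\alpha:=\E h^0_\alpha(x)
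\]
depends neither on $x$ nor on $x_0$. For $\alpha_*\le\alpha\le\alpha_0$ put
\[
w_\alpha(x)=1/\alpha+d(x_0,x)^2,\qquad B_0=B(x_0,\Theta^{-2}).
\]
Outside $B_0$ we have $1\prec w_\alpha$. For $y$ in the doubled ball $2B_0$ and $z$ near
$y$, the two distances between $y$ and $z$ have the ratio
$1+O(d(x_0,y)^2+d(y,z)^2)$. So (\ref{H1}) and (\ref{H2}) give
\begin{equation}\label{flat}
|k_\tau-k^0_\tau|(y,z)\le\Theta^Cw_\alpha(y)\,k_\tau(y,z)+\negl,
\qquad y\in2B_0,\ z\in L,\ t\le\tau\le1/\alpha .
\end{equation}
For $\eps>0$ it follows that $|m-m^0|\prec w_\alpha$ on $2B_0$.

Let $J=J_\alpha=\lceil\Theta^2/(t\alpha)\rceil$, so that $(1+t\alpha)^{-J}$ is negligible.
Within distance $\Theta^2\sqrt{Jt}$ of a point, $w_\alpha$ varies by a factor of at most
$\Theta^C$. Suppose that $(\sigma,h)$ is admissible on $L$, that $(\sigma^0,h^0)$ is
admissible on the torus, and that $|h-h^0|\le Aw_\alpha$ with $A\ge1$. We lift both chains
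with the same map $T$ and apply Lemma \ref{stab} with $\eta=\Theta^CAw_\alpha(x)$. This
gives
\begin{equation}\label{flatstab}
|p_j-p_j^0|(x,z)\le\Theta^CA\,w_\alpha(x)\,\gamma_j(x,z),\qquad x\in B_0,\ j\le J .
\end{equation}

\subsection{Fluctuations}

For a function $Z$ of the sample, $Z^{(i)}$ denotes its value after $X_i$ has been replaced
by an independent copy $X_i'$.

\begin{Lemma}\label{conc}
Suppose that $|Z|\le t^{-C}$ and $|Z-Z^{(i)}|\prec G(X_i)+G(X_i')$ for all $i$, where
$G\ge t^C$ is a deterministic function. Then
$|Z-\E Z|\prec\sqrt n\,\|G\|_2+\|G\|_\infty$.
\end{Lemma}

\begin{proof}
The increments of the Doob martingale of $Z$ are $\E[Z-Z^{(i)}\mid X_1,\dots,X_i]$. They are
bounded by $t^{-\theta}(G(X_i)+\|G\|_1)$, up to an error which is negligible in every $L^p$.
The inequalities of Burkholder and Rosenthal bound the $L^p$ norm of $Z-\E Z$ by
$C_pt^{-\theta}(\sqrt n\|G\|_2+\|G\|_\infty)$. Since $p$ and $\theta$ are arbitrary, the claim
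follows from Markov's inequality.
\end{proof}

Our functions $G$ will be built from
\[
\Gamma_\alpha(x,z)=\frac1n\sum_{j\le J_\alpha}\gamma_j(x,z),\qquad
\tilde\Gamma_\alpha(x,z)=\int\Gamma_\alpha(x,y)\,\nu_z(dy).
\]
The sum $n^{-1/2}\sum_{j\le J_\alpha}(jt)^{-l/4}$ is at most
$\Theta^C\kappa_n\alpha^{l/4-1}$ if $l\le3$, and at most $C\Theta(nt^{l/2})^{-1/2}$ if
$l\ge4$. This is where the dimension four enters. We obtain
\begin{equation}\label{Gamma}
\sqrt n\,\|\Gamma_\alpha(x,\cdot)\|_2\prec s(\alpha),\qquad
\|\Gamma_\alpha\|_\infty\prec s(\alpha)^2,
\end{equation}
and the same bounds for $\tilde\Gamma_\alpha$.

\begin{Lemma}\label{fluct}
Let $\alpha_*\le\alpha\le\alpha_0$. Suppose that $\osc h_\alpha\le\frac12$ and
$\osc h_\alpha^0\le\frac12$ on an overwhelming event.
\begin{itemize}
\item[(a)] We have $|h_\alpha-\E h_\alpha|\prec s(\alpha)$ and
$|h^0_\alpha-\bar h_\alpha|\prec s(\alpha)$.
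\item[(b)] If $F=h_\alpha-h^0_\alpha$ satisfies $|F|\prec w_\alpha$, then
$|F-\E F|\prec s(\alpha)\,w_\alpha$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Consider $\sigma_\theta=(1-\theta)\sigma+\theta\sigma^{(i)}$ for $0\le\theta\le1$. On an
overwhelming event all these measures are admissible. For $\eps=0$, divide each cell of the
common refinement of the two transport partitions in the ratio $(1-\theta):\theta$. Let a dot
denote the derivative in $\theta$. Differentiating (\ref{h}) gives
$(1+t\alpha)\dot h_\alpha=P\dot h_\alpha+\int p_1(\cdot,z)\,\dot\sigma(dz)$, where $P$ is the
chain of $(\sigma_\theta,h_\alpha)$. Hence
\begin{equation}\label{deriv}
\dot h_\alpha(x)=\int g(x,z)\,(\nu_{X_i'}-\nu_{X_i})(dz),\qquad
g=\frac1n\sum_{j\ge1}(1+t\alpha)^{-j}p_j .
\end{equation}
As long as $\osc h_\alpha\le1$, Lemma \ref{kernel} gives $g\le\Theta^C\Gamma_\alpha$. Then
$|\dot h_\alpha|\prec s(\alpha)^2$, so the condition $\osc h_\alpha\le1$ persists up to
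$\theta=1$. We integrate (\ref{deriv}) and apply Lemma \ref{conc} with
$G=\tilde\Gamma_\alpha(x,\cdot)$. By (\ref{Gamma}) this proves the first bound. The second is
the same statement for the torus.

(b) Outside $B_0$ the claim follows from (a). Let $A=1+\sup|F|/w_\alpha$, a function of
$\theta$. Subtract from (\ref{deriv}) the same formula for the flat model. We compare $g$ with
$g^0$ by (\ref{flatstab}), and $\nu$ with $\nu^0$ by (\ref{flat}). For $x\in B_0$ this yields
\[
|\dot F(x)|\le\Theta^CA\,w_\alpha(x)
\big(\tilde\Gamma_\alpha(x,X_i)+\tilde\Gamma_\alpha(x,X_i')\big).
\]
Together with the proof of (a), we get $|\dot F|\prec s(\alpha)^2Aw_\alpha$ on all of $L$. By
Gronwall's lemma $A\prec1$ for all $\theta$. Now apply Lemma \ref{conc} with
$G=w_\alpha(x)\tilde\Gamma_\alpha(x,\cdot)$.
\end{proof}

\subsection{Induction over Scales}

The second estimate in the next proposition is the central one. It says that the mean of the
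potential $V_\alpha$ is constant on $L$ up to $o(1)$, however large the constant may be.

\begin{Proposition}\label{main}
For $\alpha_*\le\alpha\le\alpha_0$,
\[
|h_\alpha-\bar h_\alpha|\prec s(\alpha),\qquad
|\E h_\alpha-\bar h_\alpha|\prec s(\alpha)^{1/2}/\alpha .
\]
\end{Proposition}

\begin{proof}
We say that the potentials $V,V^0$ are \emph{controlled at scale $\beta$} if there is a number
$\bar V$ such that, uniformly in $x_0$ and with $s=s(\beta)$,
\begin{equation}\label{ind}
|V-\bar V|+|V^0-\bar V|\prec\beta s,\qquad|V-V^0|\prec s^{1/2}+\beta s\,w_\beta .
\end{equation}

1. The potentials $V_\infty,V_\infty^0$ are controlled at scale $\alpha_0$, with $\bar V=0$.
The first bound is (\ref{deg}), and it implies the second outside $B_0$. For $x\in B_0$, the
difference $K_\sigma1(x)-K^0_{\sigma^0}1(x)$ is the average of the centred variables
$(k_{1/\alpha_0}-k^0_{1/\alpha_0})(x,X_i)$. By (\ref{flat}), Bernstein's inequality now gives
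(\ref{deg}) with the additional factor $w_{\alpha_0}(x)$.

2. Let $(h,V)$ be either $(h_\beta,V_\beta)$, or $(h_\infty,V_\infty)$ with $\beta=\alpha_0$.
Suppose that (\ref{ind}) holds, and let $\max(\alpha_*,s^{1/2}\beta)\le\alpha\le\beta$. We show
that $V_\alpha,V_\alpha^0$ are controlled at scale $\alpha$. Note that $h$ and $h^0$ have
oscillation $\prec s$, and that $|h-h^0|\prec s^{1/2}w_\beta$.

The functions $u=h_\alpha-h$ and $u^0=h^0_\alpha-h^0$ solve (\ref{step}) with
$f=\vartheta V/\alpha$ and $f^0=\vartheta V^0/\alpha$, for some $\vartheta\in[0,1]$. Subtract
$\vartheta\bar V/\alpha$ from these four functions. The equations remain valid. Since
$\beta s/\alpha\le s^{1/2}$, we obtain
\begin{equation}\label{small}
|f|,\ |f^0|,\ |u|,\ |u^0|\prec s^{1/2},\qquad|f-f^0|\prec s^{1/2}w_\alpha .
\end{equation}
Put $v=e^u$ and $S=t\alpha(1+t\alpha-P)^{-1}=t\alpha\sum_{j\ge0}(1+t\alpha)^{-j-1}P^j$. Then
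(\ref{step}) takes the form
\[
v-1=S\,\Phi(v,f),\qquad
\Phi(v,f)=v-1-v\,\frac{e^{t\alpha(\log v-f)}-1}{t\alpha}.
\]
In the range (\ref{small}), and since $t\alpha\le1$, we have $|\Phi|\prec s^{1/2}$,
$|\partial_v\Phi|\prec s^{1/2}$ and $|\partial_f\Phi|\le C$. Lemma \ref{kernel} gives
$Sw_\alpha\prec w_\alpha$. For bounded $\varphi$ we have
$|(S-S^0)\varphi|\prec w_\alpha\|\varphi\|_\infty$, by (\ref{flatstab}) on $B_0$ and trivially
outside. Now
\[
v-v^0=(S-S^0)\Phi(v^0,f^0)+S\big(\Phi(v,f)-\Phi(v^0,f^0)\big).
\]
So the finite number $A=\sup|v-v^0|/w_\alpha$ satisfies $A\prec s^{1/2}+s^{1/2}A$. As $s$ is at
most a fixed positive power of $t$, we get $A\prec s^{1/2}$. For $F=h_\alpha-h_\alpha^0$ this
means
\begin{equation}\label{F}
|F|\prec s^{1/2}w_\alpha .
\end{equation}

3. Evaluate (\ref{F}) at $x_0$, where $w_\alpha=1/\alpha$, and take expectations. The function
$\E F=\E h_\alpha-\bar h_\alpha$ does not depend on $x_0$, and $x_0$ is arbitrary. Hence
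\begin{equation}\label{mean}
|\E h_\alpha-\bar h_\alpha|\prec s(\alpha)^{1/2}/\alpha\quad\text{on all of }L .
\end{equation}
The right side is at most $s(\alpha)$, because $\alpha\ge\alpha_*$. By (\ref{small}) and
(\ref{F}), Lemma \ref{fluct} applies. Its part (a) and (\ref{mean}) give the first bound in
(\ref{ind}) at scale $\alpha$, with $\bar V=\alpha\bar h_\alpha$. Its part (b) and (\ref{mean})
give the second.

Each step lowers the scale by a fixed positive power of $t$. So every $\alpha\ge\alpha_*$ is
reached in a bounded number of steps.
\end{proof}

\subsection{Smoothing the Sample}

Let $l\le3$ and $t^{1/50}\le\eps\le t^{1/100}$. From now on the objects belonging to the
smoothed sample carry an upper index $\eps$, and those belonging to the sample itself carry
none.

\begin{Proposition}\label{smooth}
Let $\alpha=\alpha_*$. Then $F=(h_\alpha-\bar h_\alpha)-(h^\eps_\alpha-\bar h^\eps_\alpha)$
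satisfies $|F|\prec\alpha^{-9/8}$.
\end{Proposition}

\begin{proof}
Put $\beta=1/\eps$. Then $\zeta\le s(\beta)=\eps^{1/4}\le\alpha^{-5/4}$. We use the
interpolation $\sigma_\theta$ of Lemma \ref{fluct} in both models. As seen there, the bounds
of Proposition \ref{main} on $h_\alpha$, $h_\alpha^\eps$ and $h_\beta^\eps$ hold for all
$\theta$.

1. We first show that the densities $p_j^\eps$ of the chain of $(\sigma^\eps,h^\eps_\alpha)$
vary little over distances of order $\eps$. Let $r=\lceil\eps/t\rceil$ and
$u=h^\eps_\alpha-h^\eps_\beta$. The density $p_1^\eps(y,z)$ is that of the chain of
$(\sigma^\eps,h^\eps_\beta)$ multiplied by
\[
\exp\big(u(z)-u(y)+t(V^\eps_\beta-V^\eps_\alpha)(y)\big).
\]
By (\ref{max}), $rt|V^\eps_\beta-V^\eps_\alpha|\prec\eps^{1/4}$. Compare the chain of
$(\sigma^\eps,h^\eps_\beta)$ with that of $(\vol,0)$ by Lemma \ref{stab}. We find
\[
\big|p^\eps_r(y,z)-e^{u(z)-u(y)}k_{rt}(y,z)\big|\prec\eps^{1/4}\gamma_r(y,z).
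\]
Integration in $z$ gives $|1-e^{-u}e^{rt\Delta/2}e^u|\prec\eps^{1/4}$. With (\ref{H1}) it
follows that $|u(z)-u(z')|\prec\eps^{1/4}$ whenever $d(z,z')\le\Theta\eps$. For such $z,z'$ we
get, again by (\ref{H1}),
\begin{equation}\label{modulus}
|p^\eps_j(x,z)-p^\eps_j(x,z')|\prec\eps^{1/4}\gamma_j(x,z)
\end{equation}
for $j=r$. Composing with the first $j-r$ steps extends this to $r\le j\le J_\alpha$.

2. Suppose that $|F|\prec\eta$ for a number $\eta\ge\eps^{1/4}$. By (\ref{lift}), (\ref{W}) and
(\ref{lip}), the conductances (\ref{cond}) of the two models agree up to a relative error
$\prec\eta$ and a negligible term. So by Lemma \ref{stab}, the kernels in (\ref{deriv}) satisfy
$|g-g^\eps|\prec\eta\,\Gamma_\alpha$. Use (\ref{modulus}) for $j\ge r$ and Lemma \ref{kernel}
for $j<r$. This gives
\[
\Big|g(x,z)-\int g^\eps(x,y)\,\nu^\eps_z(dy)\Big|\prec G(z),\qquad
G=\big(\eta\,\Gamma_\alpha+\Gamma_\beta+\tilde\Gamma^\eps_\beta\big)(x,\cdot).
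\]
Thus $|\dot F(x)|\prec G(X_i)+G(X_i')$. By (\ref{Gamma}) and Gronwall's lemma, the assumption
$|F|\prec\eta$ persists for all $\theta$. Lemma \ref{conc} now gives
$|F-\E F|\prec\alpha^{-1/4}\eta+\eps^{1/4}$.

3. Proposition \ref{main}, applied to both models, gives $|\E F|\prec\alpha^{-9/8}$. Hence
$|F|\prec\eta$ implies $|F|\prec\alpha^{-1/4}\eta+\alpha^{-9/8}$. Start with
$\eta=\alpha^{-1/4}$ and apply this four times.
\end{proof}

\section{Limit Laws under Global Normalization}\label{s6}

\subsection{The Anderson Hamiltonian}

Let $l\le3$ and $H^\eps_\kappa=\frac12\Delta+\kappa\xi_\eps$.

\begin{Proposition}\label{couple}
Let $\kappa_n\le\kappa_*$ and $n\le t^{-4l}$. The sample can be coupled with $\xi$ so that the
following holds for small $t$. For all $\eps\in[t^{1/50},t^{1/100}]$ and all $\kappa$ with
$|\kappa-\kappa_n|\le\sqrt t$, there is a number $b$ with
\[
\P\Big(\dist_{\alpha_*}\Big(\frac{K_n-b}t,\ H_\kappa^\eps\Big)>t^{1/5000}\Big)\le2\sqrt t .
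\]
Moreover, for each smooth $f$, $\|R_{\alpha_*}(K_n/t)f-f\|_2\to0$ in probability as $t\to0$.
\end{Proposition}

\begin{proof}
1. Let $\alpha=\alpha_*$, $\bar V=\alpha\bar h_\alpha$ and
$\bar V^\eps=\alpha\bar h^\eps_\alpha$. We apply Lemma \ref{forms} to the data
\begin{align*}
K&=K_n,&\phi&=e^{(h_\alpha-\bar h_\alpha)\circ T},&
U&=\big(e^{tV_\alpha\circ T}-e^{t\bar V}\big)/t,\\
K'&=\sqrt m\,e^{t\Delta/2}\sqrt m,&\phi'&=\sqrt m\,e^{h^\eps_\alpha-\bar h^\eps_\alpha},&
U'&=\big(e^{tV^\eps_\alpha}-e^{t\bar V^\eps}\big)/t,
\end{align*}
with the numbers $e^{t\bar V}$ and $e^{t\bar V^\eps}$ in the roles of $b$ and $b'$. By
(\ref{deg}) and (\ref{max}), $t|V_\alpha|$ and $t|V_\alpha^\eps|$ are $\prec t^{1/4}$. So $U$ and
$U'$ equal $V_\alpha\circ T-\bar V$ and $V^\eps_\alpha-\bar V^\eps$ up to errors
$\prec\alpha t^{1/4}$. Propositions \ref{main} and \ref{smooth}, together with (\ref{lift}),
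(\ref{W}) and (\ref{lip}), give
\[
|U|\prec\alpha^{3/4},\quad|U-U'|\prec\alpha^{-1/8},\quad
|\phi'/\phi-1|\prec\alpha^{-9/8},\quad|a-a'|\prec\alpha^{-9/8}a+\negl .
\]
Thus Lemma \ref{forms} applies with $A=\alpha$. Combined with Lemma \ref{trotter}, it gives a
number $b$ with
\[
\dist_{\alpha}\big((K_n-b)/t,\ \tfrac12\Delta+W\big)\prec\alpha^{-1/8}=t^{1/4000}.
\]

2. We use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{Po}. Let $\Sigma$ be a sum of
independent centred random vectors in $\mathbb R^r$ whose third absolute moments add up to $M_3$.
For $\eta>0$ put $B=M_3r\eta^{-3}$. Then there is a centred Gaussian vector $\Sigma'$ with the same
covariance such that $\P(|\Sigma-\Sigma'|>3\eta)\le CB(1+|\log B|/r)$.

Let $e_1,\dots,e_r$ be the nonconstant orthonormal eigenfunctions of $-\Delta$ with eigenvalue at
most $t^{-1/20}$. By (\ref{H1}), $\sum_je_j^2\le t^{-1/12}$, and so $r\le t^{-1/12}$. Take
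$\Sigma=(\langle\xi_n,e_j\rangle)_j$ and $\eta=t^{1/12}$. Then $B\le Ct^{13/24}$. Complete $\Sigma'$
to a white noise $\xi$. For $\eps\ge t^{1/50}$ the higher modes contribute a negligible amount to
$e^{\eps^2\Delta/2}(\xi_n-\xi)$, on an overwhelming event. Hence
$\|W-\kappa\xi_\eps\|_\infty\le Ct^{1/24}$ with probability at least $1-\sqrt t$. This proves the
first claim.

3. Take $v=f$ in (\ref{gs}). As $\EE(f)\le C_ft$, we get
$\langle\phi f,(\lambda(K_n)-K_n)\phi f\rangle/t\prec\alpha^{3/4}$. By the spectral theorem
$\|R_\alpha(K_n/t)\phi f-\phi f\|_2^2\prec\alpha^{-1/4}$. Finally $|\phi-1|\prec\alpha^{-1/4}$.
\end{proof}

\begin{Theorem}\label{T2}
Let $l\le3$ and $\kappa\ge0$. There are numbers $c_\eps$ and a random self-adjoint operator
$H_\kappa$, bounded above and with compact resolvent, such that
$H^\eps_\kappa-c_\eps\to H_\kappa$ in probability as $\eps\to0$.
\end{Theorem}

\begin{proof}
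Let $\eps_j=2^{-2^j}$, $t=\eps_j^{100}$ and $n=\lceil(t\max(\kappa,\sqrt t))^{-2}\rceil$. Then
$|\kappa-\kappa_n|\le\sqrt t$ and $\alpha_*=\eps_j^{-1/5}=:Z_j$. Let $\eps\in[\eps_{j+1},\eps_j]$.
Apply Proposition \ref{couple} to $\eps$ and to $\eps_j$, with the same sample. For large $j$ we
obtain a number $c_{j,\eps}$ with
\begin{equation}\label{cauchy}
\P\Big(\dist_{Z_j}\big(H_\kappa^\eps-c_{j,\eps},\ H_\kappa^{\eps_j}\big)>2\eps_j^{1/50}\Big)
\le\eps_j ,
\end{equation}
uniformly in $\kappa\le\kappa_*$. Define $c_\eps$ recursively by
$c_\eps=c_{\eps_j}+c_{j,\eps}$ for $\eps_{j+1}\le\eps<\eps_j$. The errors in (\ref{cauchy}) are
summable. So $\lambda(H_\kappa^\eps)-c_\eps$ converges to some $\lambda$, and $R_z(H^\eps_\kappa)$
converges in norm to a compact self-adjoint operator $R_z$ for each $z\ge1$.

The operators $R_z/z$ satisfy the resolvent identity and hence have a common range. By Proposition
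\ref{couple} and (\ref{cauchy}), $R_{Z_j}f\to f$ in probability for smooth $f$. So this range is
almost surely dense. Therefore $R_z=z(z+\lambda-H_\kappa)^{-1}$ for a self-adjoint operator
$H_\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} (i) and (ii)}

By Propositions \ref{transport} and \ref{reduction}, it suffices to find numbers $b_n$ such that
$(K_n-b_n)/t$ converges in probability to $\frac12\Delta$ in case (i) and to $H_\kappa$ in case (ii).
We may split the sequence into subsequences.

1. Let $n>t^{-4l}$. With probability tending to one, $d(y,Ty)\le t^{7/4}$ for all $y$. Then
$|K_n1-1|\le Ct^{5/4}$ by (\ref{H1}), and $|k_t(Ty,Tz)-k_t(y,z)|\le o(1)k_t(y,z)+\negl$ by
(\ref{H2}). Apply Lemma \ref{forms} to $K_n$ and $K'=e^{t\Delta/2}$, with $\phi=\phi'=1$ and
$b=b'=A=1$. Then apply Lemma \ref{trotter} with $W=0$.

2. Let $l\ge4$ and $n\le t^{-4l}$. Define $\phi$ and $U$ as in the proof of Proposition
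\ref{couple}, with $\alpha=\alpha_*=t^{-\delta/4}$. Proposition \ref{main} gives
$|\phi-1|\prec t^{\delta/2}$ and $|U|\prec t^{\delta/4}$. By (\ref{lift}) we can again compare with
$K'=e^{t\Delta/2}$, taking $A=1$, and conclude in the same way.

3. Let $l\le3$, $n\le t^{-4l}$ and $\kappa_n\to\kappa\ge0$. Couple each sample with $\xi$ by
Proposition \ref{couple}. Let $j=j(n)\to\infty$ so slowly that $\eps_j\ge t^{1/100}$ and
$|\kappa_n-\kappa|\,\|\xi_{\eps_j}\|_\infty\to0$ in probability. Consider the operators
\[
K_n/t,\qquad H_{\kappa_n}^{t^{1/100}},\qquad H_{\kappa_n}^{\eps_j},\qquad
H_\kappa^{\eps_j},\qquad H_\kappa .
\]
After subtraction of suitable deterministic constants, the distance $\dist_1$ between any two
neighbours in this list tends to zero in probability. The reasons are, in order, Proposition
\ref{couple}, the estimate (\ref{cauchy}), the choice of $j$, and Theorem \ref{T2}. For $\kappa=0$
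the last operator is $\frac12\Delta$ up to a constant. \qed

\subsection{Proof of Theorem \ref{T1} (iii)}

Put $\mu_n=nt^{l/2}\ge c$. Passing to subsequences, we may assume that $\mu_n=o(\log n)$, or that
$\mu_n\ge c\log n$ and $\kappa_n\to\infty$. Norms and scalar products now give weight $1/n$ to each
point, and $\lambda=\lambda(Q_n)$.

1. Let $\mu_n=o(\log n)$. Choose $ct^{-l/2}=n^{1-o(1)}$ disjoint balls of radius $\sqrt t$. For fixed
$B$, each of them contains at least $B\mu_n$ sample points with probability at least
$e^{-C_B\mu_n}=n^{-o(1)}$. The counts are negatively associated. So with probability tending to one,
some ball contains that many points. Its indicator shows $\lambda\ge cB$. Thus $\lambda\to\infty$ in
probability. On the other hand $\E\|Q_n1\|_2^2\le C$, and
\[
\lambda\,\|\psi1_{\{\psi\le A\}}\|_2^2=\langle Q_n(\psi1_{\{\psi\le A\}}),\psi\rangle
\le A\|Q_n1\|_2 .
\]

2. Let $\mu_n\ge c\log n$ and $\kappa_n\to\infty$. By Chernoff's inequality, with probability tending
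to one, no ball of radius $\sqrt t$ contains more than $C\mu_n$ points. Then
\begin{equation}\label{rows}
\sup_z\frac1n\sum_iq_t(z,X_i)\big(1+d(z,X_i)^2/t\big)\le C .
\end{equation}
Suppose that the assertion fails. Along a subsequence, with probability at least $c$, we then have
$\psi\ge c$ at $cn$ or more points. Cover $L$ by finitely many balls of a small fixed radius.
Decreasing $c$, we find two fixed balls $B,B'$ with disjoint doubles $O,O'$ such that, with
probability at least $c$, each of $B,B'$ contains $cn$ of these points.

Let $\lambda_O\le\lambda$ be the top eigenvalue of the submatrix belonging to the points in $O$. Let
$\chi$ be a smooth function with $1_B\le\chi\le1_O$. By (\ref{rows}) and the Schur test,
\[
\lambda\|\chi\psi\|_2^2-\langle\chi\psi,Q_n\chi\psi\rangle
=\frac1{2n^2}\sum_{i,j}q_t(X_i,X_j)\psi_i\psi_j\big(\chi(X_i)-\chi(X_j)\big)^2\le Ct .
\]
The same holds for $O'$. Taking $u=\chi\psi/\|\chi\psi\|_2$, we see that the following event $E$ has
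probability at least $c$:
\begin{itemize}
\item $\lambda_O\le\lambda_{O'}+Ct$, and (\ref{rows}) holds for the sum over the points in $O$;
\item there is a unit vector $u\ge0$ on the points in $O$ such that
$\langle u,Q_nu\rangle\ge\lambda_{O'}-Ct$, and $u\ge c$ at $cn$ points of $B$.
\end{itemize}
This event depends only on the points in $O\cup O'$.

3. We show that $\P(E)\to0$, which is a contradiction. Choose integers $r\to\infty$ with
$r=o(\sqrt n)$ and $r/(nt)\to\infty$. This is possible because $\sqrt n/(nt)=\kappa_n\to\infty$.
Start from a configuration in $E$ and add $r$ independent uniform points $Z_1,\dots,Z_r$ of $O$, again
with weights $1/n$. Put
\[
f(z)=\min\Big(1,\ \frac1n\sum_{X_i\in O}q_t(z,X_i)u_i\Big).
\]
By the definition of $E$ and by (\ref{mass}), $\int_Of^2\ge c$, and $\langle u,Q_nu\rangle\le C_1$ for
a constant $C_1\ge1$. Extend $u$ by the values $f(Z_j)/C_1$. Since the kernel is nonnegative, the
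Rayleigh quotient grows by at least $(2C_1n)^{-1}\sum_jf(Z_j)^2$. By Chebyshev's inequality this is at
least $cr/n$ with probability $1-O(1/r)$. As $r/n\gg t$, the inequality
$\lambda_O\le\lambda_{O'}+Ct$ then fails. It continues to fail when further points are added to $O$.

Now condition on the points in $O'$. We may assume that there are at most $n/2$ of them. The points in
$O$ can be realized as the first $N$ terms of a sequence of independent uniform points of $O$. Here $N$
is an independent binomial variable, and $\max_k\P(N=k)\le C/\sqrt n$. Let $N_0$ be the first $k$ for
which $E$ holds with the first $k$ terms. This is a stopping time. By what we have shown, outside an
event of probability $O(1/r)$, $E$ can occur only if $N_0\le N<N_0+r$. Hence
$\P(E)\le o(1)+Cr/\sqrt n\to0$. \qed

\section{Conclusion}

Brownian motion conditioned to visit a random sample of a closed manifold at the multiples of $t$ has
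a phase transition at the sample size $t^{-\max(2,\,l/2)}$. Above it, the sampling noise only shifts the
spectrum by a constant, which the normalization removes. The limit is then the surface measure of
\cite{SWW} with its curvature potential. In dimensions $l\le3$ there is a critical window
$nt^2\asymp1$, in which the potential becomes
\[
D+\kappa\xi,\qquad\kappa=\lim\frac1{t\sqrt n},
\]
in the renormalized sense. Below the transition the ground state localizes.

Some questions are not settled here. For $l\ge4$ we do not treat the range in which $nt^{l/2}$ is at
least of order $\log n$ but smaller than every power of $n$. We consider only uniform partitions and a
free starting point. The comparison with the torus uses relative perturbations of the kernel, so it does
not cover the indicator kernel of a random geometric graph.

The proof rests on four ingredients: the discounted ground state, Lipschitz stability of reversible
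chains under changes of their conductances, concentration with respect to single sample points, and
the comparison of means with a flat model whose centre can be moved at will.

\end{document}
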